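# A short proof of Chen's pairing theorem for (1,1)-satellites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that the knot Floer complex of a satellite with a (1,1)-pattern is the Floer complex of two curves in a torus. We give a simpler proof. We let the companion's immersed curve run exactly along the arcs of the pattern's Heegaard diagram, overlapping itself. Cutting along one circle then identifies bigons with terms of the box tensor product. Both gradings follow from one computation in the bordered grading group.

## 1. Introduction

A pattern $P\subset S^1\times D^2$ is a *(1,1)-pattern* if it has a doubly pointed bordered Heegaard diagram of genus one. Let $K\subset S^3$ have exterior $X_K$, and let $\widehat{HF}(X_K)$ be its immersed multicurve, defined by Hanselman, Rasmussen and Watson [HRW1]. Chen [C, Theorem 1.2] proved that drawing this multicurve on the diagram and counting bigons gives the knot Floer complex of $P(K)$.

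**Previous proofs.** I know of two.

- Chen puts the two curves in opposite quadrants of the torus, as in [HRW1, §2]. He turns bigons into discs in the bordered diagram by a five-step collapsing map. He rules out three degenerations that this map could create (needles, bubbles bounding discs, and hollow bubbles), and then inverts the collapse. The Alexander grading is a separate computation with domains. For the Maslov grading he indicates how to extend the area argument of [HRW2, §§2.3–2.4] to non-reduced modules.
- Chen and Hanselman [CH] prove a more general theorem, for all patterns and over $\mathbb F[U,V]/(UV)$. They develop holomorphic curve theory for immersed Heegaard diagrams, including boundary degenerations, and prove two new pairing theorems.

**What is new.** We prove Chen's theorem in full, including local systems and both gradings. Like Chen, we compare the bigon complex with the box tensor product of Lipshitz, Ozsváth and Thurston [LOT]. The comparison is simplified in two ways.

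1. *There is no collapsing map and no degeneration to exclude.* Floer theory does not need the immersed curve to be transverse to itself, so we let its parallel strands coincide. The thin regions that Chen has to collapse then do not exist, and the bordered disc is a restriction of the bigon (Lemma 1).
2. *One argument gives both gradings.* We define a single multiplicative function on paths in the torus and show that it computes the bordered gradings along both curves (Lemmas 2 and 3). No areas are needed, and non-reduced modules need no special treatment.

Section 3 states the background we use, which is the background Chen's proof also starts from. The proof is Sections 4 and 5. We use no result of [C] or [CH], and neither the immersed-curve pairing theorem of [HRW1] nor its graded version in [HRW2]. We do not reprove the generalization in [CH].

Cutting discs along the gluing circle is an idea from [LOT, Chapter 8]. The description of the Maslov grading by rotation numbers is from [HRW2].

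## 2. The theorem

Throughout, $\mathbb F=\mathbb Z/2$.

### The diagram

Let $T=\mathbb R^2/\mathbb Z^2$ be the boundary of the solid torus, with the meridian and longitude as the two coordinate circles. Let $B$ be a small closed round disc about the origin. Put $Z=\partial B$ and $\Sigma=T\setminus\operatorname{int}B$.

The horizontal and vertical circles meet $\Sigma$ in arcs $a_0$ and $a_1$. Put $a=a_0\cup a_1$. Then
$$Q=\operatorname{int}\Sigma\setminus a$$
is an open disc whose closure is $\Sigma$.

Orient $Z$ as $\partial\Sigma$, that is, clockwise about the origin. Let $p_0,p_1,p_2,p_3$ be its east, south, west and north points, and let $w$ be its north-east point. Let $\rho_k$ be the quarter circle from $p_{k-1}$ to $p_k$.

```
           p3
      ρ3   |   w
   p2 ---- + ---- p0
      ρ2   |   ρ1
           p1
```

A *chord* is an arc $r=\rho_{i+1}\cdots\rho_j$ of $Z\setminus w$ from $p_i$ to $p_j$, with $i<j$. Its length is $|r|=j-i$. The six chords and two idempotents $\iota_0,\iota_1$ form a basis of the torus algebra.

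A genus-one diagram for $P$ is $\mathcal H=(\Sigma,a,\beta,w,z)$. Here $\beta\subset\operatorname{int}\Sigma$ is an embedded circle, isotopic in $T$ to the meridian, and $z\in Q\setminus\beta$. We take $\beta$ to meet $a$ at right angles.

### The bigon complex

Let $U$ be a closed disc that contains $w$ and $z$ in its interior and misses the coordinate circles. Let
$$\alpha=h\big(\widehat{HF}(X_K)\big)\subset T\setminus U,$$
where $h:\partial X_K\to T$ is the gluing map. It matches meridians and longitudes and sends the puncture to $w$. These are Chen's hypotheses.

Thus $\alpha$ is an immersion of a closed 1-manifold $L$, carrying a local system $E$. One component is homologous in $T$ to the longitude and the others are null-homologous (see [HW]). As usual, we use only representatives that are *unobstructed*: their lifts to the universal cover of $T\setminus w$ are embedded lines. We take $\alpha$ to meet $\beta$ at right angles.

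A *generator* is a point $\xi\in L$ with $\alpha(\xi)\in\beta$. A *bigon* from $\xi$ to $\xi'$ is an orientation-preserving immersion $\phi:D\to T\setminus w$ of a disc with two convex corners. One side maps to $\beta$. The other side comes with a lift to a path in $L$, running from $\xi$ to $\xi'$ in the boundary orientation. Immersions are counted up to reparametrization. Define
$$C(\alpha,\beta)=\bigoplus_\xi E_\xi\otimes\mathbb F[V],\qquad \partial e=\sum_{\phi}V^{n_z(\phi)}\,\phi_*e\quad(e\in E_\xi).$$
The sum is over bigons from $\xi$, the number $n_z(\phi)$ is the multiplicity at $z$, and $\phi_*$ is parallel transport along the $\alpha$-side.

For a piecewise smooth path $c$, let $\pi\theta(c)$ be the total counterclockwise turning along its smooth pieces. Corners contribute nothing. For a loop that is null-homotopic in $T$, let $n_w$ and $n_z$ be the total winding numbers of a lift to $\mathbb R^2$ about the lifts of $w$ and of $z$.

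Suppose $\alpha$ is connected. Then $\alpha$ and $\beta$ form a basis of $H_1(T)$. So any two generators are joined by a path $c$ along $\alpha$ from $\xi$ to $\xi'$ and a path $d$ along $\beta$ back again, with $cd$ null-homotopic in $T$. The Maslov and Alexander gradings are given by
$$M(\xi)-M(\xi')=\theta(cd)-2n_w(cd),\qquad A(\xi)-A(\xi')=n_z(cd)-n_w(cd).\tag{1}$$
The variable $V$ has $(M,A)=(0,1)$.

Write $CFK_V(J)$ for the knot Floer complex of a knot $J$ over $\mathbb F[V]$. It counts discs with $n_w=0$, weighted by $V^{n_z}$.

**Theorem (Chen).** *For every (1,1)-pattern $P$ and every knot $K\subset S^3$, there is a homotopy equivalence over $\mathbb F[V]$*
$$C(\alpha,\beta)\simeq CFK_V(P(K)).$$
*If $\alpha$ is connected, it preserves the Maslov and Alexander gradings.*

Setting $V=1$ and filtering by $A$ gives Chen's formulation, $\widehat{CFK}(\alpha,\beta,w,z)\cong\widehat{CFK}(S^3,P(K))$. The right side of that statement is defined only up to filtered homotopy equivalence.

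On both sides, the absolute gradings are fixed by the same two conditions: the homology at $V=1$ lies in Maslov grading $0$, and the homology at $V=0$ is symmetric in $A$. It therefore suffices to compare relative gradings.

## 3. Background

### (I) Invariance

*The homotopy type of $C(\alpha,\beta)$ is unchanged if $\alpha$ is replaced by a representative homotopic to it in $T\setminus U$, or if $\beta$ is isotoped in $T\setminus\{w,z\}$. For connected $\alpha$ this respects the gradings (1).*

This standard fact does not require $\alpha$ to be transverse to itself. Each component of $\alpha$ lifts to an embedded circle in the corresponding annular cover of $T\setminus w$, and its bigons can be counted there. Homotopic essential embedded circles in an annulus are isotopic, so (I) is the usual isotopy invariance for embedded curves [DRS, §11]. A generic isotopy changes the complex only when a small bigon appears or disappears, and then by Gaussian cancellation of that bigon. The bigon misses $z$, so its coefficient is invertible over $\mathbb F[V]$.

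### (II) The type D structure of the curve

For a chord $r$ from $p_i$ to $p_j$, let $c_r\subset B$ be the path from $p_i$ to $p_j$ along the two radii. Round off its corner at the origin, keeping it disjoint from $U$. Let $B_r\subset B$ be the sector bounded by $c_r$ and $r$. This sector misses $w$ and $z$, and it lies to the left of $c_r$. For $|r|=1,2,3$ the path $c_r$ turns left, goes straight, or turns right, respectively. Hence
$$\theta(c_r)=1-|r|/2.\tag{2}$$

Call $\alpha$ *carried* if it alternates between *strands*, each running exactly along $a_0$ or $a_1$, and *passages*, each running exactly along some $c_r$. Different strands may have the same image.

Every $\alpha$ has a carried representative. The coordinate circles freely generate $\pi_1(T\setminus U)$, so each component is a cyclically reduced word in them. Use one strand for each letter, and join consecutive strands by the appropriate $c_r$. The result is unobstructed because the word is reduced.

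A carried curve defines a type D structure $N(\alpha)$ as follows.

- A strand $s$ along $a_k$ contributes its fibre $E_s$, in idempotent $\iota_k$.
- A passage along $c_r$, directed as $c_r$ is, goes from a strand $s$ to a strand $s'$. We call it an *arrow* $s\xrightarrow{r}s'$. It contributes $r\otimes(\text{parallel transport }E_s\to E_{s'})$ to $\delta^1$.

This is the dictionary by which [HRW1] defines the curve. Their square is the torus cut along arcs dual to $a_0$ and $a_1$. A strand is a crossing of a side of that square, and a passage is an arc across it. So their construction [HRW1, Theorems 1.1, 1.4 and 1.5] says:

*There is a homotopy equivalence $\widehat{CFD}(X_K)\simeq N(\alpha)$. It can be taken to be graded, with each $E_s$ homogeneous [HRW2, §2].*

Conventions for the gluing map can differ by the elliptic involution, which preserves the curve [HRW2, Theorem 7].

### (III) The type A module in genus one

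A *polygon* from $x\in a\cap\beta$ to $y\in a\cap\beta$, with chords $r_1,\dots,r_n$ ($n\ge0$), is an orientation-preserving immersion $\psi$ into $\Sigma\setminus w$ of a disc with $2n+2$ convex corners. Its oriented boundary starts at $x$ and runs along
$$a,\ r_1,\ a,\ \dots,\ r_n,\ a$$
to $y$, then returns to $x$ along $\beta$.

*The module $CFA^-(\mathcal H)$ of [LOT, §11.4] is free over $\mathbb F[V]$ on $a\cap\beta$, with points of $a_k$ in idempotent $\iota_k$. Its operations are*
$$m_{n+1}(x,r_1,\dots,r_n)=\sum_{y,\psi}V^{n_z(\psi)}\,y,$$
*where $\psi$ runs over polygons from $x$ to $y$ with these chords.*

This is the definition in [LOT], specialized to genus one. A holomorphic curve in $\Sigma\times[0,1]\times\mathbb R$ then has degree one over the strip, so it is the graph of a map from a disc to $\Sigma$. Its index is $2e+n$, where $e$ is the Euler measure of its domain [LOT, Chapter 5]. By Riemann–Hurwitz, the index is $1$ exactly when the map is a polygon. Each polygon has one holomorphic representative up to translation, by the Riemann mapping theorem, and it is automatically regular [S, §13].

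We follow Chen in naming the basepoints; [LOT] interchanges $w$ and $z$.

### (IV) The bordered pairing theorem and its gradings

Finger moves of $\beta$ that avoid $z$ make $\mathcal H$ admissible [LOT, §4.4]. Then $CFA^-(\mathcal H)$ is bounded and can be paired with any model of $\widehat{CFD}(X_K)$. By [LOT, Theorem 11.19] and (II), there is a graded homotopy equivalence
$$CFK_V(P(K))\simeq CFA^-(\mathcal H)\boxtimes N(\alpha).\tag{3}$$
The differential on the right is $\sum_{n\ge0}(m_{n+1}\otimes1)(1\otimes\delta^n)$.

We recall the gradings from [LOT, Chapters 10 and 11]. The group $G$ consists of triples $(m;i,j)$ in $\frac12\mathbb Z$ with $i+j\in\mathbb Z$, and its product is
$$(m;i,j)(m';i',j')=(m+m'+ij'-ji';\ i+i',\ j+j').$$
Put $t=(1;0,0)$, which is central, and adjoin a central generator $u$ of infinite order. Put
$$g_1=(0;\tfrac12,-\tfrac12),\qquad g_2=(0;\tfrac12,\tfrac12),\qquad g_3=(0;-\tfrac12,\tfrac12).$$
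Chords are graded multiplicatively by $\operatorname{gr}(\rho_k)=t^{-1/2}g_k$.

Points $x\in a\cap\beta$ are graded in a right $(G\times\langle u\rangle)$-set, and strands in a left one. Each polygon $\psi$ from $x$ to $y$ and each arrow $s\xrightarrow{r}s'$ satisfy
$$\operatorname{gr}(y)=\operatorname{gr}(x)\,t^{\,n-1}u^{-n_z(\psi)}\operatorname{gr}(r_1)\cdots\operatorname{gr}(r_n),\tag{4}$$
$$\operatorname{gr}(s)=t\operatorname{gr}(r)\operatorname{gr}(s').\tag{5}$$
The grading is defined by domains, so (4) holds for every polygon, whether or not its contribution cancels modulo 2.

In (3), the summand $x\otimes E_s$ has grading $\operatorname{gr}(x)\operatorname{gr}(s)$ in the balanced product of the two sets. Multiplication by $t$ raises $M$ by one, and multiplication by $u$ raises $A$ by one.

## 4. The differential

By (I), we may assume from now on that $\mathcal H$ is admissible and $\alpha$ is carried.

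Since $\beta$ misses $B$, a generator of $C(\alpha,\beta)$ is a pair $(x,s)$, where $x\in a_k\cap\beta$ and $s$ is a strand along $a_k$. So $C(\alpha,\beta)$ and $CFA^-(\mathcal H)\boxtimes N(\alpha)$ have the same underlying module.

**Lemma 1.** *Bigons from $(x,s)$ to $(y,s')$ correspond bijectively to pairs consisting of a polygon from $x$ to $y$ and a sequence of arrows*
$$s=s_0\xrightarrow{r_1}s_1\xrightarrow{r_2}\cdots\xrightarrow{r_n}s_n=s'$$
*labelled by the chords of the polygon. The correspondence preserves $n_z$, and the $\alpha$-side of the bigon follows these arrows.*

*Proof.* Given such a pair, glue the sector $B_{r_k}$ to the polygon along its $k$-th chord, for each $k$. The right angles at the ends of the chords pair up to give smooth boundary, and the arrows specify a lift to $L$. The result is a bigon with the same $n_z$.

Conversely, let $\phi:D\to T\setminus w$ be a bigon. The compact 1-manifold $\phi^{-1}(Z)$ immerses in the interval $Z\setminus w$. So it consists of arcs, each mapped injectively. Their ends lie on the $\alpha$-side, because $\beta$ misses $Z$.

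Cut $D$ along these arcs. Each cut has a piece mapping to $\Sigma$ on one side and a piece mapping to $B$ on the other. Let $D_0$ be the piece containing the $\beta$-side.

*No other piece maps to $\Sigma$.* Suppose $D'$ did. Since $\alpha$ is carried, $\phi(\partial D')$ would lie in $a\cup Z$ and so miss $Q$. Then $\phi(D')\cap Q$ would be nonempty, open and closed in $Q$. Hence $\phi(D')$ would contain $\overline Q=\Sigma$, and in particular $w$. This is a contradiction.

So every cut borders $D_0$. Each cut separates $D$, so every other piece $D'$ is bounded by just one cut and one passage of $\alpha$. If this passage runs along $c_r$, then the cut maps onto $r$. Thus $\phi|_{\partial D'}$ parametrizes the Jordan curve $\partial B_r$. Counting preimages by winding number shows that $\phi$ maps $D'$ diffeomorphically onto $B_r$. Since $\phi$ preserves orientation and $B_r$ lies to the left of $c_r$, the $\alpha$-side follows this arrow forwards.

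Therefore $\phi|_{D_0}$ is a polygon, and the $\alpha$-side of $\phi$ follows a sequence of arrows labelled by its chords. Cutting and gluing are inverse to each other. ∎

By (II) and (III), the pairs in Lemma 1 are exactly the terms of the box tensor differential. They carry the same powers of $V$ and the same parallel transport maps as the corresponding bigons. Hence
$$C(\alpha,\beta)=CFA^-(\mathcal H)\boxtimes N(\alpha)\tag{6}$$
as complexes over $\mathbb F[V]$. With (3), this proves the first assertion of the theorem.

## 5. The gradings

We assign an element of the grading group to every piecewise smooth path $c$ in $T\setminus\{w,z\}$ with ends on $a$. For this purpose we allow real powers of $t$.

The complement of the graph $\Gamma=a\cup\rho_1\cup\rho_2\cup\rho_3$ in $T$ is an open disc containing $w$. So $T\setminus w$ deformation retracts to $\Gamma$. Push $c$ into $\Gamma$ and read off a product: $g_k^{\pm1}$ for each traversal of $\rho_k^{\pm1}$, and $1$ for travel along $a$. Call this product $\eta(c)$. It depends only on the homotopy class of $c$ in $T\setminus w$ relative to its ends.

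Choose an arc in $U$ from $w$ to $z$. Let $\nu(c)$ be the signed number of times $c$ crosses it, with the sign chosen so that a small counterclockwise circle about $z$ counts $+1$. Define
$$g(c)=t^{\theta(c)}\,u^{\nu(c)}\,\eta(c).$$
Then $g$ is multiplicative under concatenation, and reversing a path inverts $g$. For a path within $a$ we have $g=1$.

The path $c_r$ misses $U$ and is homotopic to $r$ across $B_r$. So $\eta(c_r)=t^{|r|/2}\operatorname{gr}(r)$, and (2) gives
$$g(c_r)=t\operatorname{gr}(r).\tag{7}$$

**Lemma 2.** *If a loop $\ell$ is null-homotopic in $T$, then*
$$g(\ell)=t^{\,\theta(\ell)-2n_w(\ell)}\;u^{\,n_z(\ell)-n_w(\ell)}.$$

*Proof.* We have $\nu(\ell)=n_z(\ell)-n_w(\ell)$ by the definition of winding numbers.

A counterclockwise circle about $w$ retracts to the boundary of the disc $T\setminus\Gamma$. This boundary passes three corners of $Q$, along $\rho_3,\rho_2,\rho_1$. It then goes around $B$, along $(\rho_1\rho_2\rho_3)^{-1}$. So its value under $\eta$ is
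$$g_3g_2g_1\,(g_1g_2g_3)^{-1}=(-1;\tfrac12,\tfrac12)\,(1;\tfrac12,\tfrac12)^{-1}=t^{-2}.$$
In $\pi_1(T\setminus w)$, the loop $\ell$ is a product of conjugates of this circle and its inverse, with total exponent $n_w(\ell)$. Since $t$ is central, $\eta(\ell)=t^{-2n_w(\ell)}$. ∎

**Lemma 3.**

1. *If $c$ is a path along $\alpha$ from a point of the strand $s$ to a point of the strand $s'$, then $\operatorname{gr}(s)=g(c)\operatorname{gr}(s')$.*
2. *If $d$ is a path along $\beta$ from $y\in a\cap\beta$ to $x\in a\cap\beta$, then $\operatorname{gr}(x)=\operatorname{gr}(y)\,g(d)$.*

*Proof.* Both statements are preserved under concatenating and reversing paths. So the first follows from (5) and (7).

For the second, it suffices to treat one segment $d$ of $\beta$ across $Q$, in whichever direction we choose. Cutting $\Sigma$ along $a$ gives an octagon, and $d$ divides it in two. The part without $w$ is a polygon $\psi$. Orient $d$ as the $\beta$-side of $\psi$, so that $\psi$ runs from $x$ to $y$.

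Glue sectors to the chords of $\psi$, as in Lemma 1. This gives an immersed disc that misses $w$ and has two right-angled corners. Its boundary is $cd$, where $c$ consists of pieces of $a$ and the paths $c_{r_1},\dots,c_{r_n}$. By Gauss–Bonnet, $\theta(cd)=1$. Lemma 2 then gives $g(c)g(d)=t\,u^{n_z(\psi)}$. By (4) and (7),
$$\operatorname{gr}(y)=\operatorname{gr}(x)\,t^{-1}u^{-n_z(\psi)}g(c)=\operatorname{gr}(x)\,g(d)^{-1}.\qquad∎$$

*End of the proof of the theorem.* Suppose $\alpha$ is connected. Let $\xi=(x,s)$ and $\xi'=(y,s')$ be generators, and choose $c$ and $d$ as in (1). By Lemma 3 and then Lemma 2,
$$\operatorname{gr}(x)\operatorname{gr}(s)=\operatorname{gr}(y)\,g(dc)\operatorname{gr}(s')=t^{\,\theta(cd)-2n_w(cd)}\;u^{\,n_z(cd)-n_w(cd)}\;\operatorname{gr}(y)\operatorname{gr}(s').$$
By (IV), the two exponents are the Maslov and Alexander grading differences in the box tensor product. They are exactly the differences in (1). So (6) preserves both gradings, and (3) completes the proof. ∎
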